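\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\val}{\mathsf{val}}
\newcommand{\lval}{\mathsf{val}^{\downarrow}}
\newcommand{\uval}{\mathsf{val}^{\uparrow}}
\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\rf}{\mathsf{ref}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\st}{\mathit{st}}
\newcommand{\on}{\mathit{on}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
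\newcommand{\M}{\mathcal{M}}
\renewcommand{\Pr}{\mathbb{P}}

\title{\Large All-Pay Bidding Games Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bidding game, two players with budgets move a token on a finite graph, and an auction decides who makes each move. Under \emph{all-pay} bidding both bids are paid, either to the opponent (Richman bidding) or to the bank (poorman bidding), and the players need to randomize. Avni, Jecker, and \v{Z}ikeli\'c solved mean-payoff all-pay games on strongly-connected graphs through an equivalence with random-turn games. General graphs remained open, because no solution was known for reachability all-pay games. We prove that there is no exact algorithmic solution. Under both Richman and poorman bidding, it is undecidable whether the value of a reachability all-pay game with rational payoffs at the leaves exceeds a given rational number. This holds for a fixed budget ratio, a fixed threshold, and a fixed finite set of payoffs, and on instances whose value exists. The same follows for mean-payoff games with weights $0$ and $1$. We also show that values can be transcendental. The proof solves a single bidding by a stochastic covering process, and uses it to write the run of a counter machine into the value, viewed as a function of the budget ratio.
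\end{abstract}

\section{Background, Definitions, and Main Results}

Games on graphs are a standard model for the ongoing interaction between a system and its environment. They are useful in verification and synthesis largely because they can be solved by algorithms. This remains true when the players act simultaneously and randomize: the value of a finite concurrent reachability game can be compared with a rational number in polynomial space \cite{EY08}.

In a \emph{bidding game} \cite{LLPU96,LLPSU99}, the right to make each move is auctioned. Budgets are real numbers, so there are infinitely many configurations. Even so, the two-player theory has repeatedly reduced these games to finite objects, most notably to \emph{random-turn games}, in which a coin decides who moves. We show that for all-pay bidding on general graphs, no effective reduction of this kind exists.

\subsection{Bidding mechanisms, ratios, and strategies}

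The players are Max and Min. We normalize their budgets to $r$ and $1-r$, and call $r$ the \emph{ratio}. In each turn, the players simultaneously choose \emph{actions}. As in \cite{AIT20,AJZ21}, an action consists of a bid, at most the player's budget, and a successor of the current vertex. The token moves to the successor named by the higher bidder, and Min wins ties. A (mixed) \emph{strategy} is a measurable map from histories to distributions over actions.

Under \emph{first-price} bidding only the winner pays. We study \emph{all-pay} bidding, where both players do. If Max bids $x$ and Min bids $y$, the next ratio is
\[
\rho_r(x,y)=r-x+y\quad\text{(Richman)},\qquad\qquad
\rho_r(x,y)=\frac{r-x}{1-x-y}\quad\text{(poorman)}.
\]
If both poorman budgets are exhausted, the game continues with zero bids.

\subsection{Reachability all-pay bidding games}

\begin{definition}
{\bf (Reachability games and values \cite{AIT20}).} A reachability game is played on a finite directed graph whose \emph{leaves}, the vertices without successors, carry rational payoffs in $[0,1]$. Max receives the payoff of the leaf that is reached, and $0$ if the play is infinite. The \emph{lower value} $\lval_v(r)$ is the supremum of the expected payoffs that Max can guarantee from vertex $v$ with ratio $r$. The \emph{upper value} $\uval_v(r)$ is the infimum of those to which Min can hold him. When the two agree, the \emph{value} $\val_v(r)$ exists.
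\end{definition}

Lazarus et al.\ \cite{LLPSU99} asked for the solution of the all-pay game in which Max must win two biddings in a row. Avni, Ibsen-Jensen, and Tkadlec \cite{AIT20} gave it for poorman bidding. They also gave an approximation scheme for acyclic graphs, and showed that the ratio needed to win surely can be compared with a rational number in polynomial space. The problem of finding the value in general remained open. Our main theorem shows that it is unsolvable.

\begin{theorem}\label{thm:main}
Fix all-pay Richman or all-pay poorman bidding. There are rationals $r_0,q\in(0,1)$ and a finite set of payoffs with the following property. From a two-counter machine $\M$ one can compute a reachability game with payoffs in this set, and a vertex $v_0$, such that $\val_{v_0}(r_0)$ exists and
\begin{itemize}[noitemsep,topsep=2pt]
\item $\val_{v_0}(r_0)=q$ if $\M$ does not halt, and
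\item $\val_{v_0}(r_0)>q$ if $\M$ halts.
\end{itemize}
One can take $r_0=6/127$ under Richman bidding and $r_0=1/5$ under poorman bidding.
\end{theorem}

\begin{remark}\label{rem:conv}
None of the strategies in the proof relies on winning a tie, and the payoff of infinite plays is never used. The theorem therefore also holds when ties go to Max or are settled by a coin, and when infinite plays pay any fixed number in $[0,1]$.\hfill$\triangleleft$
\end{remark}

\begin{corollary}\label{cor:undec}
Under either mechanism, each of the questions $\val_v(r)>q$, $\val_v(r)=q$, and $\val_v(r)\ge q$ is undecidable for reachability games and rationals $r,q$, even under the promise that the value exists.
\end{corollary}

Values of finite concurrent reachability games with rational data are algebraic. Our construction shows that all-pay games differ in this respect too.

\begin{theorem}\label{thm:transc}
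Under either mechanism, some reachability game has a transcendental value at a rational ratio.
\end{theorem}

\subsection{Mean-payoff all-pay bidding games}

In a \emph{mean-payoff} game the vertices have weights, and the payoff of an infinite play is the lower limit of its average weight. Under first-price bidding these games are solved in two stages \cite{AHC19,AHI18,AHZ19}. Strongly-connected games are equivalent to random-turn games, and a general game is a reachability game whose targets are the bottom components.

Avni, Jecker, and \v{Z}ikeli\'c \cite{AJZ21} carried out the first stage for all-pay bidding. The optimal almost-sure payoff in a strongly-connected game is the value of a random-turn game, with a fair coin under Richman bidding and with a coin that depends on the ratio under poorman bidding. They identified reachability games as the missing ingredient for the second stage. On a general graph the component in which the play ends is random, so we define values by the expected payoff. The second stage turns out to be impossible even when the first is trivial.

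\begin{corollary}\label{cor:mp}
Corollary~\ref{cor:undec} holds for mean-payoff games with weights in $\{0,1\}$ in which every bottom strongly-connected component is a simple cycle.
\end{corollary}

\subsection{The idea of the proof}

A bidding game has a single numerical register, the ratio, and a larger ratio is always better for Max. There are no vertices owned by a player and no chance vertices. It is thus unclear how a \emph{play} could follow a computation. We let the \emph{value functions} compute instead.

We build a gadget, called a \emph{cell}, whose value at ratio $\psi(s)$ is a known function of the values of its input vertices at ratio $s$. The map $\psi$ has an attracting fixed point $r^*$. When cells are connected in a cycle, their value functions become staircases with infinitely many steps accumulating at $r^*$. The heights of the $n$-th steps form the $n$-th state of a dynamical system, which we program to simulate $\M$. Halting then raises all sufficiently late steps of one staircase.

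A last bidding, whose optimal strategies depend on every step, turns this into a change of the value at a single rational ratio. We arrange that the undisturbed staircase is exactly geometric, so that the undisturbed value is rational.

\subsection{Related work}

See \cite{AH20} for a survey of bidding games. All-pay Richman games with discrete budgets, which have finitely many configurations, were studied in \cite{MWX15}. Recent extensions of first-price games add chance vertices \cite{AK+25} or vertices owned by the players \cite{AH+26}; the latter games are equivalent to simple stochastic games. The algorithms of \cite{BG+26} for multiplayer games cover all-pay bidding, for pure strategies and a bounded horizon. We know of no earlier undecidability result for all-pay bidding games.

Several ideas that we use have precedents. Our covering process extends the solution of ``win twice in a row'' in \cite{AIT20}, where Max covers Min's possible bids by intervals. Simulating machines by piecewise-affine maps, and storing a counter $c$ as $K^{-c}$, are classical \cite{KCG94,HKPV98}. Balaji et al.\ \cite{BK+19} run straight-line programs inside value iteration for Markov decision processes, using offsets to make them monotone, and obtain EXPTIME-hardness. Reachability questions for such iterations are studied in \cite{VW25}. Our work lies in making all-pay biddings carry out an iteration exactly, and in reading its outcome at one ratio.

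\subsection{Organization of the paper}

Sec.~\ref{sec:single} solves two kinds of single biddings. Sec.~\ref{sec:cell} combines them into a cell. Sec.~\ref{sec:sim} connects cells to simulate a counter machine, and Sec.~\ref{sec:read} completes the proofs. The two mechanisms are treated side by side.

\section{Solving a Single Bidding}\label{sec:single}

\subsection{Conventions}

We write $\zug{u_1,\dots,u_k}$ for a new vertex with successors $u_1,\dots,u_k$, where a number stands for a leaf with that payoff. One-sided limits are written $F(t-)$ and $F(t+)$. The \emph{odds} of a ratio $t$ are $X(t)=(1-t)/t$.

Both $\lval_v$ and $\uval_v$ are nondecreasing, since a player can leave a surplus unused. We never assume that a value exists. Instead, $\val_v\ge a$ abbreviates $\lval_v\ge a$, and $\val_v\le a$ abbreviates $\uval_v\le a$. We write $\val_v=a$ when both hold.

To bound a value, we describe only the first action of a player. If the play then reaches $u$ with ratio $t$, Max continues with a near-optimal strategy for a rational ratio just below $t$. This secures $\lval_u(t-)$ up to an arbitrarily small error. Only countably many continuations are used, so the resulting strategy is measurable. In the same way, Min secures $\uval_u(t+)$.

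\begin{lemma}\label{lem:clamp}
Suppose that the leaf $1$ is a successor of $v$. Then $\val_v=1$ on $(\frac12,1]$. If $v'$ has the successors of $v$ together with a leaf $b$, then on $[0,\frac12)$,
\[
\min(b,\lval_v)\le\val_{v'}\le\min(b,\uval_v).
\]
Dually, if the leaf $0$ is a successor of $v$, then $\val_v=0$ on $[0,\frac12)$, and the same bounds hold on $(\frac12,1]$ with $\max$ in place of $\min$.
\end{lemma}
\begin{proof}
The richer player can outbid the opponent and move to any adjacent leaf. At $v$ and at $v'$, Max loses nothing by always naming the leaf $1$. So at $v'$ both players can play as they do at $v$, and each new action of Min yields at least $b$.
\end{proof}

\subsection{Warm up; copying a value function}

Let $L(s)=s/2$ under Richman bidding and $L(s)=s/(1+s)$ under poorman bidding. In both cases $r=L(s)$ solves $\rho_r(0,r)=s$. Under poorman bidding, $X(L(s))=X(s)+1$. Put
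\[
z_j=L^j(\tfrac12),\qquad N_k(a)=\frac{a}{1+ka}.
\]
The map $N_k$ adds $k$ to the reciprocal of its argument, so $N_k\circ N_{k'}=N_{k+k'}$.

\begin{lemma}\label{lem:copy}
Let $j\ge0$ and $c\in(0,1]$. Suppose that $u_1,\dots,u_m$ have value $0$ on $[0,z_j)$, and let $v=\zug{c,u_1,\dots,u_m}$. Then $\val_v=0$ on $[0,z_{j+1})$, and for $z_j<s<L^j(\frac23)$,
\[
N_{1/c}\big(\min_i\lval_{u_i}(s-)\big)\le\val_v(L(s))\le N_{1/c}\big(\min_i\uval_{u_i}(s+)\big).
\]
\end{lemma}
\begin{proof}
At a ratio $r<z_{j+1}$, Min bids slightly more than $r$ and reaches $u_1$ with a ratio below $z_j$. Now let $r=L(s)$.

For the lower bound, let $a=\min_i\lval_{u_i}(s-)$. Max names the leaf $c$. He bids $r$ with probability $a/(a+c)$ and bids $0$ otherwise. If Min names the leaf $c$, the payoff is $c$. Suppose that she names some $u_i$. If she bids less than $r$, his high bid wins $c$. If she bids at least $r$, his zero bid leads to a ratio of at least $s$, which secures $a$. In all cases he obtains at least $ac/(a+c)=N_{1/c}(a)$.

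For the upper bound, observe that $\rho_r(0,r/2)$ and $\rho_r(r/2,r)$ are below $z_j$. Under Richman bidding both equal $3s/4$. Under poorman bidding their odds are $X(s)+\frac12$ and $2X(s)$, while $X(s)>j+\frac12$ and $X(z_j)=j+1$.

Let $a=\min_i\uval_{u_i}(s+)$. Min names a minimizing $u_i$. She bids $r/2$ with probability $a/(a+c)$, and slightly more than $r$ otherwise. If Max bids less than $r/2$, her low bid yields $0$ and her high bid yields at most $a$, up to an arbitrarily small error. If he bids at least $r/2$, her high bid yields $0$ and her low bid yields at most $c$.
\end{proof}

\begin{definition}
{\bf (Chains).} Let $d\ge1$, let $k\ge d$ be rational, with $k=1$ if $d=1$, and let $b\in(0,1)$. Put $v_1=\zug{\frac1{k-d+1},u_1,\dots,u_m}$ and $v_{i+1}=\zug{1,v_i}$ for $1\le i<d$. The \emph{chain} $\Ch_{d,k,b}(u_1,\dots,u_m)$ is the vertex $v_d$ with the leaf $b$ added to its successors.
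\end{definition}

A chain has value $1$ on $(\frac12,1]$ and at most $b$ on $[0,\frac12)$. Suppose that the $u_i$ have value $0$ on $[0,\frac12)$. By Lemmas~\ref{lem:clamp} and~\ref{lem:copy}, the chain has value $0$ on $[0,z_d)$, and for $\frac12<s<\frac23$,
\begin{equation}\label{eq:chain}
\min\Big(b,N_k\big(\min_i\lval_{u_i}(s-)\big)\Big)\le\val_{\Ch}(L^d(s))\le\min\Big(b,N_k\big(\min_i\uval_{u_i}(s+)\big)\Big).
\end{equation}

\subsection{The covering process}

We next consider a vertex $\zug{0,u_1,\dots,u_k}$ at which Max is the richer player. We read the value function of $u_i$ as the distribution function of a random \emph{threshold}: Max is paid $1$ if he enters $u_i$ with a ratio above the threshold. A bid of Max then succeeds against an interval of Min's bids, namely those that are lower than his but high enough to leave him above the threshold. We show that the value is determined by the number of such intervals needed to cover all of Min's bids.

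\begin{definition}
{\bf (Covering process).} Let $\frac12<r<1$ and let $F_1,\dots,F_k:[0,1]\to[0,1]$ be nondecreasing. The state of the process is a number $x$, initially $1-r$. In each \emph{step}, a controller chooses an index $i$, and then a fresh threshold $Z\in[0,1]$ is drawn with $\Pr[Z<t]=F_i(t-)$ for $0<t\le1$. If $Z<\rho_r(x,0)$, the process \emph{finishes}. Otherwise the new state is
\[
x'=\max\{y\in[0,x]:\rho_r(x,y)\le Z\}.
\]
We denote by $H(r)$ the least expected number of steps until the process finishes.
\end{definition}

The process does not depend on the values of the $F_i$ at their jumps. In the next lemma we allow negative payoffs, which is needed once, in Sec.~\ref{sec:read}.

\begin{lemma}\label{lem:cover}
Let $v=\zug{0,u_1,\dots,u_k}$ in a game whose payoffs are at most $1$, and suppose that $H(r)<\infty$.
\begin{enumerate}[(i),noitemsep,topsep=2pt]
\item If $\val_{u_i}\ge F_i$ for all $i$ on a neighborhood of $[\rho_r(1-r,0),1]$, then $\val_v\ge1/H(r)$ on $(r,1]$.
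\item If $\val_{u_i}\le F_i$ for all $i$, then $\val_v\le1/H(r)$ on $[0,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h(x)$ be the least expected number of steps from state $x$, with $h=0$ after finishing, and let $H=h(1-r)$. The process is a Markov decision process with nonnegative costs and finitely many actions. Hence it has an optimal policy, and $h(x)\le1+\mathbb{E}[h(x')]$ for every choice of $i$ \cite{Str66}. For fixed $Z$, a smaller state finishes whenever a larger one does, and $x'$ is nondecreasing in $x$. So $h$ is nondecreasing.

(i) Let $\mu$ be the measure that counts the expected number of uses of the pairs $(x,i)$ under an optimal policy. Its total mass is $H$. With ratio $r+\delta$, Max draws $(x,i)$ from $\mu/H$, bids $x+\delta$, and names $u_i$. Fix a bid $y$ of Min. The next ratio is at least $\rho_r(x,y)$, so Max always secures at least $0$. If $y\le x$, he wins the bidding and secures $F_i(\rho_r(x,y)-)$. His payoff is thus at least $1/H$ times the expected number of steps in which $x\ge y$ and $Z<\rho_r(x,y)$. Every finishing run has such a step, namely its last step with $x\ge y$.

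(ii) With ratio $r-\delta$, Min names the leaf $0$ and draws a bid $y\in[0,1-r]$ such that
\[
\Pr[y<x]\le h(x)/H\le\Pr[y\le x]\qquad\text{for all }x\in[0,1-r].
\]
Suppose that Max bids $\hat x$ and names $u_i$, and put $x=\min(\hat x+\delta/2,1-r)$. Then $\Pr[y\le\hat x]\le h(x)/H$ and $\rho_{r-\delta}(\hat x,y)<\rho_r(x,y)$. Draw $Z$ according to $F_i$, independently of $y$, and let $x'$ be the resulting successor of $x$. The payoff is at most the probability that $y\le\hat x$ and $Z<\rho_r(x,y)$. This event implies that the step finishes or that $y>x'$. Given $Z$, it therefore has probability at most $(h(x)-h(x'))/H$. The expectation of this bound is at most $1/H$.
\end{proof}

We use two explicit descriptions of the process, obtained by substituting $\rho_r$.
\begin{itemize}[topsep=2pt]
\item {\bf Richman:} A step decreases $x$ by $\max(r-Z,0)$. With $e=r-\frac12$, thresholds $Z_1,\dots,Z_k\le\frac12$ finish the process within $k$ steps iff
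\begin{equation}\label{eq:rich}
(k+1)e+\textstyle\sum_{i\le k}(\frac12-Z_i)>\frac12 .
\end{equation}
\item {\bf Poorman:} Put $Q=\frac{1-r-x}{2r-1}$ and $\sigma=\sigma(r)=\frac{1-r}{2r-1}$. Initially $Q=0$, a step performs
\begin{equation}\label{eq:poor}
Q\leftarrow\max\big(Q,(Q+1)X(Z)\big),
\end{equation}
and the process finishes once $Q>\sigma$. Note that $\sigma$ decreases in $r$ and that $X(r)=\sigma/(1+\sigma)$.
\end{itemize}
A step is \emph{short} if $Z=\frac12$ and \emph{long} if $Z<\frac12$. Let $\nu(r)$ be the number of short steps needed to finish. We have $\nu(r)\le3$ iff $r>\tau$, where $\tau=\frac58$ under Richman bidding and $\tau=\frac47$ under poorman bidding. Lem.~\ref{lem:cover}(i) gives
\begin{equation}\label{eq:third}
\val_v\ge\tfrac13\text{ on }(\tau,1]\quad\text{whenever the successors of $v$ include the leaf $0$ and a chain.}
\end{equation}

\begin{example}\label{ex:twice}
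The vertex $\zug{0,\zug{0,1}}$ is the game ``win twice in a row''. All steps are short, so its value is $1/\nu(r)$ away from the jumps of $\nu$, in agreement with \cite{AIT20}. Exchange the players. The threshold of $\zug{1,\zug{0,1}}$ then takes a $k$-th value with probability $\frac1k-\frac1{k+1}$, for each $k\ge1$. This value is $\frac12-\frac1{2k+2}$ under Richman bidding, and has odds $1+\frac1k$ under poorman bidding.\hfill$\triangleleft$
\end{example}

\section{Combining Two Value Functions}\label{sec:cell}

Chains transport a value function to smaller ratios and take minima. The covering process transports it back and takes maxima. It can also add: if the controller prefers one successor at the first step and another at a later step, then $H$ is a sum of contributions from both. We must ensure that the two contributions originate at the same ratio. The following data achieve this. Let $\gamma(\sigma)=3+\sigma/(1+\sigma)$.

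\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
&Richman&poorman\\\hline
interval $J$&$(\frac8{15},\frac47)$&$\{s>\frac12:3<\sigma(s)<5\}$\\
map $\theta_1$&$\theta_1(s)=\frac12+\frac s{16}$&$\sigma(\theta_1(s))=\gamma(\sigma(s))$\\
map $\theta_2$&$\theta_2(s)=\frac12+\frac s{16}$&$\sigma(\theta_2(s))=2\gamma(\sigma(s))+1$\\
map $\psi$&$\psi(s)=\frac9{16}+\frac s{128}$&$\sigma(\psi(s))=\gamma(\gamma(\sigma(s)))$\\
fixed point $r^*$&$\frac{72}{127}$&$\sigma(r^*)=\frac{3+\sqrt{21}}2$\\
points $s^-<r^*<s^+$&$s^-=\frac9{16},\ s^+=\frac{41}{72}$&$\sigma(s^-)=4,\ \sigma(s^+)=\frac72$\\
integers $(d,m,\nu)$&$(2,2,7)$&$(3,1,4)$\\\hline
\end{tabular}
\end{center}

In both cases $J\subset(\frac12,\tau)$ contains $s^-$ and $s^+$. The map $\psi:J\to J$ is increasing, and all its orbits converge monotonically to $r^*$.

\subsection{Two covering computations}

Call a nondecreasing function \emph{$(j,b)$-shaped} if it equals $0$ on $[0,z_j)$, $b$ on $(L^j(\tau),\frac12)$, and $1$ on $(\frac12,1]$. A step drawn from such a function is short with probability $1-b$. Otherwise it is long, with $Z\in[\frac12\cdot2^{-j},\frac58\cdot2^{-j}]$ under Richman bidding and $X(Z)\in[j+\frac34,j+1]$ under poorman bidding. Put
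\[
g_k(b)=1+(1-b)+\dots+(1-b)^{k-1}.
\]
This is the expected number of remaining steps when $k$ short steps are needed and any long step finishes.

\begin{lemma}\label{lem:relay}
Let $F_1,\dots,F_k$ be $(3,b)$-shaped, $p=1-b$, $s\in J$, and $\Delta=b-\max_iF_i(L^3(s)-)$. Under Richman bidding, $H(\theta_1(s))=H(\theta_2(s))=g_{14}(b)+\Delta$. Under poorman bidding,
\[
H(\theta_1(s))=g_4(b)+\Delta,\qquad H(\theta_2(s))=1+bg_5(b)+p\big(1+b+pg_7(b)\big)+p^2\Delta .
\]
\end{lemma}
\begin{proof}
Under Richman bidding, $e=s/16\in(\frac1{30},\frac1{28})$, so $14$ short steps are needed. By \eqref{eq:rich}, the first step finishes iff $Z<2e=L^3(s)$. Since $3e>\frac5{64}$, two steps finish whenever one of them is long. The controller's choice matters only at the first step, and $H=1+\Delta+pg_{13}(b)$.

Under poorman bidding, let $t=X(L^3(s))=\gamma(\sigma(s))\in(\frac{15}4,\frac{23}6)$. Long steps have odds $X\in[\frac{15}4,4]$. For $\sigma=t$, four short steps are needed, the first step finishes iff $X>t$, and the previous argument applies.

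For $\sigma=2t+1\in(\frac{17}2,\frac{26}3)$, a long step from $Q\ge2$ finishes. There are three cases.
\begin{itemize}[noitemsep,topsep=2pt]
\item The first step is long. Then $Q=X$, and exactly five more short steps are needed. This costs $g_5(b)$.
\item The first two steps are short. Then $Q=2$, and the remainder costs $g_7(b)$.
\item The first step is short and the second is long. Then $Q=2X\in[\frac{15}2,8]$. The third step finishes unless it is short and $X\le t$, in which case the fourth does.
\end{itemize}
Only the last case depends on a choice, and the best choice makes a fourth step necessary with total probability $p^2\Delta$.
\end{proof}

\begin{lemma}\label{lem:adder}
Let $F_1$ be $(d,b_1)$-shaped and $F_2$ be $(1,b_2)$-shaped, where $\frac45b_2<b_1<b_2\le\frac12$. Let $s\in J$, and suppose that
\[
\Delta_1=b_1-F_1\big(L^d(\theta_1(s))-\big)\quad\text{and}\quad\Delta_2=b_2-F_2\big(L(\theta_2(s))-\big)
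\]
are at most $b_2-b_1$. Then
\[
H(\psi(s))=g_m(b_1)+\Delta_1+(1-b_1)^m\big(g_{\nu-m}(b_2)+\Delta_2\big).
\]
\end{lemma}
\begin{proof}
A step drawn from $F_i$ has \emph{type $i$}. At ratio $\psi(s)$, exactly $\nu$ short steps are needed, and the following hold.
\begin{enumerate}[(a),noitemsep,topsep=2pt]
\item A long first step of type 1 finishes iff $Z<L^d(\theta_1(s))$, and otherwise the next step finishes. A later long step of type 1 always finishes.
\item A long step of type 2 after exactly $m$ short steps finishes iff $Z<L(\theta_2(s))$, and otherwise the next step finishes. After more than $m$ short steps it always finishes.
\item A long step of type 2 after fewer than $m$ short steps does not finish. If it is the first step, at least two more short steps are needed.
\end{enumerate}
Under Richman bidding, this follows from \eqref{eq:rich}: we have $\frac1{15}<e<\frac1{14}$, $L^2(\theta_1(s))=2e$, and $L(\theta_2(s))=4e$, while long thresholds lie below $3e$ for type 1 and strictly between $3e$ and $5e$ for type 2. Under poorman bidding, it follows from \eqref{eq:poor}. With $t=\gamma(\sigma(s))$ we have $\sigma=\gamma(t)\in(\frac{15}4,4)$, and the two critical thresholds have odds $\gamma(t)=\sigma$ and $1+\frac{2t+1}{2t+2}=\sigma/2$. Long steps have odds in $[\frac{15}4,4]$ for type 1 and in $[\frac74,2]$ for type 2.

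Let $p_i=1-b_i$, and let $h_j\le\nu-j$ be the optimal cost after $j$ short steps. Every step is short with probability at least $p_2$, so a state that needs $k$ short steps costs at least $g_k(b_2)$. By (b), $h_{m+1}=g_{\nu-m-1}(b_2)$.

After $m$ short steps, type 2 costs $1+\Delta_2+p_2h_{m+1}$ and type 1 costs $1+p_1h_{m+1}$. Since $\Delta_2\le b_2-b_1$, type 2 is optimal and $h_m=g_{\nu-m}(b_2)+\Delta_2$.

If $m=2$, then after one short step, type 1 costs $1+p_1h_2$ and type 2 costs at least $1+p_2h_2+b_2$. Since $(b_2-b_1)h_2<b_2$, type 1 is optimal.

At the first step, type 1 costs $1+\Delta_1+p_1h_1$ and type 2 costs at least $1+p_2h_1+b_2g_2(b_2)$. Type 1 is optimal because $\Delta_1+(b_2-b_1)h_1\le7(b_2-b_1)<\frac75b_2\le b_2g_2(b_2)$. The formula follows.
\end{proof}

\subsection{The cell}

We choose the parameters of the cell as functions of a small rational $\zeta>0$, in the following order.
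\begin{enumerate}[noitemsep,topsep=2pt]
\item Put $\phi_0=\frac1{10}$ and $b_0=\phi_0+\zeta$.
\item For $i=1,2$, let $H_i$ be the expression for $H(\theta_i(s))$ in Lem.~\ref{lem:relay} with $b=b_0$ and $\Delta=\zeta$. Let $B_i\in\{1,(1-b_0)^2\}$ be the coefficient of $\Delta$ in it. Thus $B_1=1$.
\item Put $\phi_1=1/(H_2+2)$, $\phi_2=1/(H_2+1)$, $k_1=1/\phi_1-H_1$, and $b_i=\phi_i+\zeta$.
\item Let $1/w$ be the expression in Lem.~\ref{lem:adder} with $\Delta_1=\Delta_2=\zeta$.
\item Put $k_0=10-1/w$, so that $N_{k_0}(w)=\phi_0$. Define $\eta>0$ by $N_{k_0}(w+\eta)=b_0$.
\end{enumerate}
All these numbers are rational, and $\eta=O(\zeta)$. Their limits as $\zeta\to0$, rounded, are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
&$H_1$&$H_2$&$\phi_1$&$\phi_2$&$k_1$&$w$&$k_0$\\\hline
Richman&7.712&7.712&0.103&0.115&2&0.196&4.903\\
poorman&3.439&6.625&0.116&0.131&5.186&0.301&6.680\\\hline
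\end{tabular}
\end{center}
Under Richman bidding, $k_1=2$ for every $\zeta$. So for small $\zeta$ we have $k_1\ge d$, $k_0>4$, $H_i>3$, $w+\eta<\frac13$, and $\frac45b_2<b_1<b_2\le\frac12$.

\begin{definition}
{\bf (Signals and cells).} A \emph{signal} is a vertex whose value is $0$ on $[0,\frac12)$ and at least $w+\eta$ on $(\tau,1]$. A \emph{lattice expression} is built with maximum $\vee$ and minimum $\wedge$. A lattice expression in vertices \emph{equals $a$} on an interval if it evaluates to $a$ there both on the lower and on the upper values.

Let $P_1,P_2$ be lattice expressions in vertices, each written as a maximum of minima. The \emph{relay} $R_i$ is the vertex whose successors are the leaf $0$ and a chain $\Ch_{3,k_0,b_0}(u_1,\dots,u_j)$ for each term $u_1\wedge\dots\wedge u_j$ of $P_i$. The \emph{cell} with inputs $P_1,P_2$ is the vertex
\[
\big\langle0,\ \Ch_{d,k_1,b_1}(R_1),\ \Ch_{1,1,b_2}(R_2)\big\rangle .
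\]
\end{definition}

For $x_1,x_2\in[w-\eta,w+\eta]$, define $f(x_1,x_2)$ by
\[
\frac1{f(x_1,x_2)}=\frac1w+\big(\phi_1-\Phi_1(x_1)\big)+(1-b_1)^m\big(\phi_2-\Phi_2(x_2)\big),\qquad
\frac1{\Phi_i(x)}=\frac1{\phi_i}+B_i\big(\phi_0-N_{k_0}(x)\big).
\]
This is a rational function with rational coefficients. It is strictly increasing in each argument, and $f(w,w)=w$.

\begin{proposition}\label{prop:cell}
The following hold for all sufficiently small $\zeta$.
\begin{enumerate}[(a),noitemsep,topsep=2pt]
\item Every cell is a signal, whatever its inputs.
\item Let $P_1,P_2$ be lattice expressions in signals that equal $x_1,x_2\in[w-\eta,w+\eta]$ on an open interval $I\subseteq J$. Then their cell has value $f(x_1,x_2)$ on $\psi(I)$.
\item The partial derivatives $\beta=\partial_1f(w,w)$ and $\alpha=\partial_2f(w,w)$ satisfy $\beta^2<\alpha<\beta<1$.
\item The increasing function $\ell=N_{k_0-\phi_1}$ satisfies $\ell(f(x,w))-\ell(w)=\beta\big(\ell(x)-\ell(w)\big)$.
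\end{enumerate}
\end{proposition}
\begin{proof}
(a) This follows from Lem.~\ref{lem:clamp} and \eqref{eq:third}.

(b) By \eqref{eq:chain} and the choice of $\eta$, the lower and upper value functions of the chains below $R_i$ are $(3,b_0)$-shaped. For both families of functions, the maximum equals $N_{k_0}(x_i)$ on $L^3(I)$. Lemmas~\ref{lem:cover} and~\ref{lem:relay} show that on the open interval $\theta_i(I)$, the relay $R_i$ has value $1/\big(H_i+B_i(\phi_0-N_{k_0}(x_i))\big)$.

The relays have value $0$ on $[0,\frac12)$ and at least $\frac13$ on $(\tau,1]$. For small $\zeta$ we have $N_{k_1}(\frac13)>b_1$ and $N_1(\frac13)>b_2$. Hence the lower and upper value functions of the two chains above the relays are $(d,b_1)$-shaped and $(1,b_2)$-shaped, respectively. We have $\Phi_i(x_i)\le1/(1/\phi_i-\zeta)<b_i$, so by \eqref{eq:chain} these chains have value $\Phi_1(x_1)$ on $L^d(\theta_1(I))$ and $\Phi_2(x_2)$ on $L(\theta_2(I))$. Finally, $\Delta_i=b_i-\Phi_i(x_i)=O(\zeta)$ is at most $b_2-b_1$. Lemmas~\ref{lem:cover} and~\ref{lem:adder} give the claim.

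(c) Differentiation gives $\beta=(\phi_0\phi_1)^2<10^{-3}$ and $\alpha=B_2(1-b_1)^m(\phi_0\phi_2)^2$. Since $\phi_2=\phi_1/(1-\phi_1)$,
\[
\frac\alpha\beta=\frac{B_2(1-\phi_1-\zeta)^m}{(1-\phi_1)^2}.
\]
Under Richman bidding this is less than $1$ and tends to $1$ as $\zeta\to0$. Under poorman bidding it tends to about $0.916$. So $\beta/2<\alpha<\beta$.

(d) In the coordinate $U=1/x+k_0$, the map $x\mapsto f(x,w)$ is the M\"obius transformation
\[
U\mapsto10+\phi_1-\frac1{1/\phi_1+1/10-1/U}.
\]
It fixes $U=10$, where its derivative is $\beta$, and it fixes $U=\phi_1$. It is therefore affine in the coordinate $1/(U-\phi_1)=\ell(x)$, with slope $\beta$.
\end{proof}

\subsection{Constant signals and step signals}

\begin{lemma}\label{lem:seeds}
The following signals exist for all sufficiently small $\zeta$.
\begin{enumerate}[(a),noitemsep,topsep=2pt]
\item For each rational $a\in[w-\eta,w+\eta]$, a signal with value $a$ on $J$.
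\item Signals $S^-$ and $S^+$ such that $S^\pm$ has value at most $w-\eta$ on $[0,s^\pm)$ and at least $w+\eta$ on $(s^\pm,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $\zug{0,a,\zug{0,1}}$. By Ex.~\ref{ex:twice}, the value of $\zug{0,\zug{0,1}}$ is at least $\frac13$ on $(\tau,1]$. On $J$ it is at most $\frac17$ under Richman bidding and at most $\frac14$ under poorman bidding, hence less than $w-\eta$. Apply Lem.~\ref{lem:clamp}.

(b) Consider $v=\zug{0,\zug{1,\zug{0,1}}}$, whose covering process has the thresholds listed in Ex.~\ref{ex:twice}. For a fixed sequence of thresholds, the number of steps is nonincreasing in $r$. The following pairs of initial thresholds have positive probability, and finish within two steps iff $r>s^\pm$.
\begin{itemize}[noitemsep,topsep=2pt]
\item Richman: $(\frac14,\frac7{16})$ for $s^-$, and $(\frac14,\frac{11}{24})$ for $s^+$.
\item Poorman: odds $(2,\frac43)$ for $s^-$, and odds $(\frac43,\frac32)$ for $s^+$.
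\end{itemize}
So $H$ jumps at $s^\pm$. By Lem.~\ref{lem:cover} there are $A<A'$, independent of $\zeta$, such that $\val_v\le A$ to the left of $s^\pm$ and $\val_v\ge A'$ to its right.

Under Richman bidding, two thresholds equal to $\frac14$ finish, so $H\le4$ and we may take $A'\ge\frac14$. Under poorman bidding with $\sigma<4$, four steps always finish, and so does a second or third step with odds $2$. So $H\le\frac{11}4$ and we may take $A'\ge\frac4{11}$. In both cases we can fix a rational $A''\in(A,A')$ that exceeds $w$ for all small $\zeta$. Replacing the leaves $1$ by $w/A''$ scales the value of $v$ by $w/A''$. Since $\eta\to0$, this gives $S^\pm$.
\end{proof}

We now fix $\zeta$ once and for all. In lattice expressions, a number stands for the signal of Lem.~\ref{lem:seeds}(a).

\section{Simulating a Counter Machine}\label{sec:sim}

\subsection{Cycles of cells}

A \emph{system} has finitely many variables. They are updated simultaneously by rules $x_i\leftarrow f(P_i,P'_i)$, where $P_i$ and $P_i'$ are lattice expressions in the variables and the constant $w$. Two rational orbits $x(n)$ and $y(n)$ of a system are \emph{admissible} if, in every coordinate,
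\[
w-\eta\le x(0)\le x(1)\le\dots\le w\le\dots\le y(1)\le y(0)\le w+\eta .
\]
Put $s^\pm_n=\psi^n(s^\pm)$. These points divide $J$ into intervals that approach $r^*$ from both sides:
\[
I^-_0=(\inf J,s^-),\quad I^-_n=(s^-_{n-1},s^-_n),\qquad I^+_0=(s^+,\sup J),\quad I^+_n=(s^+_n,s^+_{n-1})\qquad(n\ge1).
\]

\begin{lemma}\label{lem:embed}
From a system and the initial points of two admissible orbits, one can compute a game and lattice expressions $E_i$ in its signals such that $E_i$ equals $x_i(n)$ on $I^-_n$ and $y_i(n)$ on $I^+_n$, for all $n\ge0$.
\end{lemma}
\begin{proof}
Introduce a cell $o_i$ for each variable, and put
\[
E_i=x_i(0)\ \vee\ \Big(S^-\wedge\big(x_i(1)\vee(o_i\wedge y_i(1))\big)\Big)\ \vee\ \big(S^+\wedge y_i(0)\big).
\]
The inputs of $o_i$ are $P_i$ and $P'_i$, with each variable $x_j$ replaced by $E_j$. This defines a finite graph, and every $o_i$ is a signal by Prop.~\ref{prop:cell}(a).

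The expression $E_i$ equals $x_i(0)$ on $I^-_0$ and $y_i(0)$ on $I^+_0$. On $(s^-,s^+)$ it is the value of $o_i$ truncated to $[x_i(1),y_i(1)]$. By Prop.~\ref{prop:cell}(b), $o_i$ has value $x_i(1)$ on $\psi(I^-_0)$, whose right endpoint is $s^-_1$. By monotonicity its value is at most $x_i(1)$ on $I^-_1$, so $E_i$ equals $x_i(1)$ there.

If the claim holds on $I^-_n$ for some $n\ge1$, then $o_i$ has value $x_i(n+1)$ on $\psi(I^-_n)=I^-_{n+1}$, and the truncation has no effect. The intervals $I^+_n$ are treated symmetrically.
\end{proof}

\subsection{A system that runs a counter machine}

A \emph{two-counter machine} has finitely many states, and counters $c_1,c_2$ that start at $0$. A transition $t$ has a source state, a target state, a guard of the form $c_i=0$ or $c_i>0$, and increments $\delta_1(t),\delta_2(t)\in\{-1,0,1\}$. Exactly one transition is enabled in each configuration, and counters never become negative. One non-initial state is \emph{marked}. It is undecidable whether the marked state is reached, even if this state is absorbing \cite{Min67}. In that case, reaching it is called \emph{halting}.

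\begin{proposition}\label{prop:sim}
There is an integer $D$ such that, from a machine $\M$, one can compute a system with variables $\rf$ and $\out$, and admissible orbits $x(n),y(n)$, with the following properties.
\begin{enumerate}[(a),noitemsep,topsep=2pt]
\item The rule of $\rf$ is $x_\rf\leftarrow f(x_\rf,w)$. The numbers $x_\rf(0)<w<y_\rf(0)$ do not depend on $\M$, and $y_\out(n)=w$ for all $n$.
\item If $\M$ is in the marked state after $\lceil n/D\rceil$ steps, then $x_\out(n)>x_\rf(n)$. Otherwise $x_\out(n)<x_\rf(n)$.
\item All coordinates of $x(0)$ and $y(0)$ lie in a finite set that does not depend on $\M$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first simulate $\M$ by a monotone piecewise-affine map that tolerates errors. We then express this map as a circuit, and implement the gates by $f$.

\medskip\noindent{\bf The map.} For each state $\mathsf s$ we keep a variable $\st_{\mathsf s}$, initially $3$ for the initial state and $-3$ for the others. The counter $c_i$ is stored twice, as $a_i=K^{-c_i}$ and $\bar a_i=-K^{-c_i}$, where $K\ge10$ is fixed below. For a transition $t$ with source $\mathsf s$, let
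\[
\on_t=\begin{cases}\st_{\mathsf s}\wedge K(a_i-\frac12)&\text{if the guard of $t$ is }c_i=0,\\ \st_{\mathsf s}\wedge K(\bar a_i+\frac12)&\text{if the guard of $t$ is }c_i>0.\end{cases}
\]
One step of $\M$ corresponds to the update
\begin{equation}\label{eq:update}
\st_{\mathsf s}\leftarrow(-3)\vee\!\bigvee_{t\text{ into }\mathsf s}\!\on_t,\qquad
a_i\leftarrow\bigvee_t\big(\on_t\wedge K^{-\delta_i(t)}a_i\big),\qquad
\bar a_i\leftarrow\bigvee_t\big(\on_t\wedge K^{-\delta_i(t)}\bar a_i\big).
\end{equation}

\noindent{\bf Claim:} Suppose that in update number $l=0,1,\dots$ the constants $-3$ and $\pm\frac12$ are perturbed by at most $0.01$, and each result is perturbed by at most $\eps_l$, where $\sum_lK^{l+1}\eps_l\le0.01$. Then all variables stay bounded in terms of $K$. Moreover, after each update, $\st_{\mathsf s}\ge2$ for the current state of $\M$ and $\st_{\mathsf s}\le-2$ for all other states.

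\smallskip
We show by induction that after $n$ updates, each $\st_{\mathsf s}$ has the correct sign and absolute value at least $2.99-\sum_{l<n}\eps_l$, and that $|K^{c_i}a_i-1|$ and $|K^{c_i}\bar a_i+1|$ are at most $\sum_{l<n}K^{l+1}\eps_l$. Under these bounds, the guard term in $\on_t$ is at least $3$ if the guard holds, and at most $-3$ otherwise. So $\on_t$ is positive exactly for the enabled transition, and every $|\on_t|$ obeys the lower bound above. This gives the assertion on states. It also shows that the two counter updates select the terms $K^{-\delta_i(t)}a_i$ and $K^{-\delta_i(t)}\bar a_i$ of the enabled transition, which lie in $[-1.01,1.01]$. Thus $K^{c_i}a_i$ and $K^{c_i}\bar a_i$ change only through the perturbation. They change by at most $K^{n+1}\eps_n$, since the new counters are at most $n+1$. Finally, the guard terms have absolute value at most $K$, so $|\st_{\mathsf s}|\le K+1$.\hfill(of claim) $\triangleleft$

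\medskip\noindent{\bf The circuit.} Let $\kappa=\sqrt{\beta/\alpha}>1$. Fix $j$ with $K:=\kappa^{2j}\ge10$, and let $D=6j$. We use three kinds of gates, in which $P$ is a lattice expression in the previous layer. An \emph{up} gate computes $\kappa P$, a \emph{down} gate computes $P/\kappa$, and an \emph{adding} gate computes $P/\kappa+\kappa\xi'$, where $\xi'$ is an \emph{auxiliary} gate of the previous layer.

A block of $2j$ up and down gates can multiply by $K$, by $1$, or by $1/K$. So \eqref{eq:update} can be computed by three blocks of $2j$ layers. The first forms $a_i-\frac12$ and $\bar a_i+\frac12$, using adding gates in its last layer. The second performs the multiplications, and the third takes the maxima and minima. All other quantities are copied along. We identify layer $D$ with layer $0$.

Each constant is held in a ring of $D$ alternating up and down gates. One ring supplies $-3$. Two further rings, which form the auxiliary gates, supply $\xi'=\pm1/(2\kappa)$.

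Let all gates fire at every time step, and initialize each layer with its contents during the first exact update. The circuit then runs $D$ interleaved copies of the computation. At time $n$, layer $0$ holds the result of $\lceil n/D\rceil$ updates.

\medskip\noindent{\bf The system.} Let $\mu=\sqrt{\alpha\beta}$ and $\lambda=1-\alpha/\beta\in(0,1)$, and let $\eps>0$ be a small rational. We introduce three reference variables $T_0,T_1,T_2$, with rules $T_i\leftarrow f(T_i,w)$ and initial values given by $\ell(T_i(0))=\ell(w)-\eps\lambda^i\ell'(w)$. By Prop.~\ref{prop:cell}(d),
\[
T_i(n)=w-\eps\lambda^i\beta^n+O(\eps^2\beta^{2n}).
\]
We also introduce one variable per gate. Let $i=1$ for auxiliary gates and $i=0$ for all others. The \emph{content} $\xi(n)$ of the gate is defined from its variable $x(n)$ by
\[
x(n)=w-\eps\lambda^i\beta^n+\eps^{3/2}\mu^n\xi(n).
\]
Lattice expressions combine only gates with the same $i$, so they commute with this change of coordinates. We use the rule $f(P,w)$ for an up gate and $f(T_{i+1},P)$ for a down gate. For an adding gate we use $f(x',P)$, where $x'$ is the variable of its auxiliary gate.

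We have $f(w+u,w+u')=w+\beta u+\alpha u'+O(u^2+u'^2)$, together with
\[
\beta\lambda+\alpha=\beta,\qquad\beta/\mu=\kappa,\qquad\alpha/\mu=1/\kappa .
\]
Hence, as long as the contents are bounded, each gate computes its intended function at time $n$ up to an error
\[
O\big(\eps^2\beta^{2n}/(\eps^{3/2}\mu^n)\big)=O\big(\sqrt\eps\,(\beta\kappa)^n\big).
\]
We choose rational initial values whose contents are within $\sqrt\eps$ of the intended ones. Maxima and minima do not increase errors, so the implied constants do not depend on $\M$.

In each of the $D$ copies, the constants therefore drift by $O(\sqrt\eps)$ in total, and update number $l$ has error $\eps_l=O(\sqrt\eps\,(\beta\kappa)^{Dl})$. Since $K\le\kappa^D$ and $\beta\kappa^2=\beta^2/\alpha<1$, we get $\sum_lK^{l+1}\eps_l=O(\sqrt\eps)$. For small $\eps$, the claim applies up to any time until which the contents are bounded, and it shows that they remain bounded. By induction it applies at all times.

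Let $\rf=T_0$, and let $\out$ be the gate of layer $0$ that holds $\st_{\mathsf s}$ for the marked state. Then $x_\out(n)-x_\rf(n)=\eps^{3/2}\mu^n(\xi_\out(n)+O(\sqrt\eps))$, which gives (b).

For small $\eps$ we have $w-\eta\le x(0)\le x(1)\le w$. The update of the system is monotone and fixes the constant vector $w$, so $x(n)$ is nondecreasing and at most $w$. Let $y_\rf(0)=w+\eta$, and let all other coordinates of $y(0)$ be $w$. No other rule reads $\rf$, so the orbits are admissible and (a) holds. Finally, $\eps$ does not depend on $\M$, and neither does the finite set of possible initial contents. This gives (c).
\end{proof}

\section{Reading the Outcome at a Single Ratio}\label{sec:read}

\subsection{The last bidding}

Apply Lem.~\ref{lem:embed} to the system of Prop.~\ref{prop:sim}. Let $O$ be the cell with inputs $E_\rf\vee E_\out$ and $w$, with the leaf $x_\rf(1)$ added to its successors. Define
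\[
c=\ell(y_\rf(1)),\qquad u=\Ch_{3,\,k_0-\phi_1,\,c}(O),\qquad v_0=\zug{c,u}.
\]
This completes the game. By Prop.~\ref{prop:sim}(c), its payoffs lie in a finite set that does not depend on $\M$. For $n\ge1$, put
\[
o(n)=f\big(x_\rf(n-1)\vee x_\out(n-1),\,w\big).
\]
This sequence is nondecreasing, $x_\rf(n)\le o(n)\le w$, and $o(1)=x_\rf(1)$. Moreover,
\begin{equation}\label{eq:marked}
o(n)>x_\rf(n)\iff\M\text{ is in the marked state after }\lceil(n-1)/D\rceil\text{ steps}.
\end{equation}

By Prop.~\ref{prop:cell} and Lem.~\ref{lem:clamp}, the value of $O$ is $0$ on $[0,\frac12)$ and $o(1)$ on $(\frac12,s^-_1)$. For $n\ge2$ it is $o(n)$ on $I^-_n$ and $y_\rf(n)$ on $I^+_n$. It is at least $y_\rf(1)$ on $(s^+_1,1]$. Both sequences converge to $w$. By \eqref{eq:chain}, $\min(\val_u/c,1)$ is therefore, up to its values at jumps, the distribution function of a threshold $Z$ with the following atoms.
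\begin{itemize}[noitemsep,topsep=2pt]
\item The \emph{bottom atom} $z_3$ has mass $\pi_0=\ell(x_\rf(1))/c<1$.
\item For $j\ge1$, the $j$-th \emph{right atom} $L^3(s^+_j)$ has mass $\pi_j=\big(\ell(y_\rf(j))-\ell(y_\rf(j+1))\big)/c$.
\item For $n\ge1$, the $n$-th \emph{left atom} is $L^3(s^-_n)$. The left atoms of index at least $n$ have total mass $\Lambda_n=\big(\ell(w)-\ell(o(n))\big)/c$.
\end{itemize}
The numbers $c$ and $\pi_j$ are positive rationals that do not depend on $\M$. By Prop.~\ref{prop:cell}(d), $\pi_j=\beta^{j-1}\pi_1$ for $j\ge1$. Let $\iota=1$ under Richman bidding and $\iota=0$ under poorman bidding, and put
\begin{equation}\label{eq:Pi}
\Pi=\Big(\sum_{j\ge1}\pi_j\Big)^2+\sum_{j\ge1}\pi_j\big(\Lambda_{j+1}+\Lambda_{j+\iota}\big).
\end{equation}

\begin{lemma}\label{lem:read}
The value of $v_0$ at $r_0$ exists and equals $c(1-1/H)$, where
\[
H=3-\Pi+\pi_0^3\quad\text{(Richman, }r_0=\tfrac6{127}),\qquad
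H=2+\frac{1-\Pi}{1-\pi_0}\quad\text{(poorman, }r_0=\tfrac15).
\]
\end{lemma}
\begin{proof}
We apply Lem.~\ref{lem:cover} with the players exchanged and each payoff $a$ replaced by $1-a/c$. The transformed value of $u$ is nonnegative when Max's ratio is below $\frac12$. Since $\rho_{r_0}(0,r_0)<\frac12$, both parts of the lemma apply at ratios near $r_0$, with threshold $1-Z$. It remains to show that the expected number of steps is $H$ at $r_0$ and is continuous there.

\medskip\noindent{\bf Richman bidding.} A step has length $Z-r_0>0$, so $k$ steps finish iff $Z_1+\dots+Z_k>(k+1)r_0$. The bottom atom is $\frac1{16}$, and the other atoms lie in $[\frac9{128},\frac{41}{576}]$. Direct comparison gives the following.
\begin{itemize}[noitemsep,topsep=2pt]
\item One step never finishes, and two steps that include the bottom atom do not finish.
\item Three steps finish unless all three draw the bottom atom.
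\item Four steps always finish.
\end{itemize}
We have $3r_0=2L^3(r^*)$. So two right atoms finish and two left atoms do not. The $n$-th left atom and the $j$-th right atom, in either order, finish iff
\[
128^{\,n-j}>\frac{r^*-s^-}{s^+-r^*}=\frac{81}{46},
\]
that is, iff $n>j$. Thus $\Pi$ is the probability of finishing in two steps, and the expected number of steps is $2+(1-\Pi)+\pi_0^3$.

\medskip\noindent{\bf Poorman bidding.} Write $X=X(Z)$. A step performs $Q\leftarrow\max(Q,(Q+1)/X)$, and the process finishes once $Q>\frac13$. The bottom atom has $X=4$. The $n$-th left atom has $X=\gamma^{2n+1}(4)$ and the $j$-th right atom has $X=\gamma^{2j+1}(\frac72)$; these all lie in $[\frac{34}9,\frac{19}5]$.

One step never finishes. Two steps finish iff $X_2<\omega(X_1)$, where $\omega(X)=3+3/X$, and this fails if either step draws the bottom atom. The map $\omega$ is decreasing, fixes $\sigma(r^*)$, and satisfies $\omega\circ\omega=\gamma$, so it commutes with $\gamma$. Hence two right atoms finish and two left atoms do not. For mixed pairs we use
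\[
\tfrac72<\omega(4)=\tfrac{15}4<\gamma(\tfrac72)\qquad\text{and}\qquad\gamma(4)<\omega(\tfrac72)=\tfrac{27}7<4 .
\]
It follows that the $n$-th left atom followed by the $j$-th right atom finishes iff $n\ge j$, and that the opposite order finishes iff $n>j$. So $\Pi$ is again the probability of finishing in two steps.

If two steps do not finish, then $\frac5{16}\le Q<\frac13$. From then on, the bottom atom keeps $Q$ in this range, and any other atom gives $Q\ge\frac{21}{16}\cdot\frac5{19}>\frac13$. The expected number of further steps is thus $1/(1-\pi_0)$.

\medskip\noindent{\bf Continuity.} In both cases, no sequence of atoms meets the finishing condition with equality. So each finishing run has the same length at all ratios sufficiently near $r_0$. On a fixed neighborhood of $r_0$, the length is at most $4$ under Richman bidding. Under poorman bidding it is at most the index of the first non-bottom atom after the second step. Continuity follows by dominated convergence.
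\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Lem.~\ref{lem:read}, the value is a strictly decreasing M\"obius function of $\Pi$, with rational coefficients that do not depend on $\M$. Suppose that $\M$ does not halt. By \eqref{eq:marked}, $o(n)=x_\rf(n)$ for all $n$, so $\Lambda_n=\beta^{n-1}\Lambda_1$ by Prop.~\ref{prop:cell}(d). The series in \eqref{eq:Pi} are then geometric, and $\Pi$ is a rational number $\Pi_0$ that does not depend on $\M$. Let $q$ be the corresponding value.

If $\M$ halts, then $\Lambda_n\le\beta^{n-1}\Lambda_1$ for all $n$, with strict inequality for large $n$. Since every $\pi_j$ is positive, $\Pi<\Pi_0$, and the value exceeds $q$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:undec} and~\ref{cor:mp}]
The questions with $>$ and $=$ are covered by Thm.~\ref{thm:main}. For $\ge$, exchange the players and replace each payoff $a$ by $1-a$, which Remark~\ref{rem:conv} permits. The new value at ratio $1-r_0$ is at least $1-q$ iff $\M$ does not halt.

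For mean-payoff games, replace each leaf with payoff $i/j$ by a cycle of length $j$ with $i$ vertices of weight $1$. Give weight $0$ to all other vertices. Every play keeps its payoff. A leaf is reachable from every vertex of our games, so these cycles are the only bottom components.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:transc}]
Take a machine that visits its marked state exactly at times $l_1<l_2<\cdots$, where $l_{k+1}\ge2^{2^{l_k}}$ for all large $k$. Such a machine exists because two-counter machines simulate Turing machines with elementary overhead \cite{Min67}. For example, simulate a Turing machine whose $k$-th round counts up to a tower of twos of height $k^2$, and visit the marked state after each round.

By \eqref{eq:Pi}, we can write $\Pi_0-\Pi=\sum_nd_n$, where $d_n\ge0$ is the rational contribution of $\beta^{n-1}\Lambda_1-\Lambda_n$. We have $d_n=O(\beta^n)$. By \eqref{eq:marked}, $d_n>0$ iff $\lceil(n-1)/D\rceil$ is one of the $l_k$. Each application of $f$ multiplies the bit length by at most a constant. So the partial sum up to $n=Dl_k+1$ has denominator at most $2^{2^{O(l_k)}}$, whereas the remainder is positive and $O(\beta^{l_{k+1}})$. By Liouville's theorem on the approximation of algebraic numbers, $\Pi$ is transcendental. Hence so is the value.
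\end{proof}

\section{Conclusions}

All-pay bidding games on strongly-connected graphs are equivalent to random-turn games \cite{AJZ21}. On general graphs their value functions can carry out arbitrary computations, and the exact value problem is undecidable under both Richman and poorman bidding. In particular, no effective translation into random-turn games, or into finite concurrent games, preserves their values.

Our result leaves several questions unanswered. The construction uses more than two payoffs, so it does not settle win-or-lose reachability games or parity games. It uses cycles, so it does not settle the exact problem on acyclic graphs. Lem.~\ref{lem:adder} relies on the usual convention that a successor is named together with the bid; if the winner may choose after seeing the losing bid, different gadgets are needed. Finally, the effect of halting on the value shrinks with the running time of the machine, so the theorem does not rule out approximation.

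\small
\begin{thebibliography}{99}

\bibitem{AH+26}
A.~Asadi, T.~A. Henzinger, E.~Kafshdar Goharshady, P.~Kebis, and K.~Mallik.
Generalized bidding games: Where bidding and stochastic games meet.
arXiv:2606.29420, 2026.

\bibitem{AH20}
G.~Avni and T.~A. Henzinger.
A survey of bidding games on graphs.
In {\em Proc. 31st CONCUR}, volume 171 of {\em LIPIcs}, pages 2:1--2:21, 2020.

\bibitem{AHC19}
G.~Avni, T.~A. Henzinger, and V.~Chonev.
Infinite-duration bidding games.
{\em J. ACM}, 66(4):31:1--31:29, 2019.

\bibitem{AHI18}
G.~Avni, T.~A. Henzinger, and R.~Ibsen-Jensen.
Infinite-duration poorman-bidding games.
In {\em Proc. 14th WINE}, volume 11316 of {\em LNCS}, pages 21--36, 2018.

\bibitem{AHZ19}
G.~Avni, T.~A. Henzinger, and {\DJ}.~\v{Z}ikeli\'c.
Bidding mechanisms in graph games.
In {\em Proc. 44th MFCS}, volume 138 of {\em LIPIcs}, pages 11:1--11:13, 2019.

\bibitem{AIT20}
G.~Avni, R.~Ibsen-Jensen, and J.~Tkadlec.
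All-pay bidding games on graphs.
In {\em Proc. 34th AAAI}, pages 1798--1805, 2020.

\bibitem{AJZ21}
G.~Avni, I.~Jecker, and {\DJ}.~\v{Z}ikeli\'c.
Infinite-duration all-pay bidding games.
In {\em Proc. 32nd SODA}, 2021. arXiv:2005.06636.

\bibitem{AK+25}
G.~Avni, M.~Kure\v{c}ka, K.~Mallik, P.~Novotn\'y, and S.~Sadhukhan.
Bidding games on Markov decision processes with quantitative reachability objectives.
arXiv:2412.19609.

\bibitem{BK+19}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi.
On the complexity of value iteration.
In {\em Proc. 46th ICALP}, 2019. arXiv:1807.04920.

\bibitem{BG+26}
L.~Brice, E.~Goharshady, T.~Henzinger, P.~Kebis, K.~Mallik, and S.~P. Nayak.
Multiplayer bidding games.
arXiv:2612.02136, 2026.

\bibitem{EY08}
K.~Etessami and M.~Yannakakis.
Recursive concurrent stochastic games.
{\em Log. Methods Comput. Sci.}, 4(4), 2008.

\bibitem{HKPV98}
T.~A. Henzinger, P.~W. Kopke, A.~Puri, and P.~Varaiya.
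What's decidable about hybrid automata?
{\em J. Comput. Syst. Sci.}, 57(1):94--124, 1998.

\bibitem{KCG94}
P.~Koiran, M.~Cosnard, and M.~Garzon.
Computability with low-dimensional dynamical systems.
{\em Theor. Comput. Sci.}, 132:113--128, 1994.

\bibitem{LLPSU99}
A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist, and D.~H. Ullman.
Combinatorial games under auction play.
{\em Games and Economic Behavior}, 27(2):229--264, 1999.

\bibitem{LLPU96}
A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, and D.~Ullman.
Richman games.
{\em Games of No Chance}, 29:439--449, 1996.

\bibitem{MWX15}
M.~Menz, J.~Wang, and J.~Xie.
Discrete all-pay bidding games.
arXiv:1504.02799, 2015.

\bibitem{Min67}
M.~L. Minsky.
{\em Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Str66}
R.~E. Strauch.
Negative dynamic programming.
{\em Ann. Math. Statist.}, 37(4):871--890, 1966.

\bibitem{VW25}
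A.~Varonka and K.~Watanabe.
On piecewise affine reachability with Bellman operators.
arXiv:2502.19923, 2025.

\end{thebibliography}

\end{document}
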